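\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}

\title{Uniqueness and multiplicity of solutions of the stellar structure equations: the Vogt--Russell problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the equations of stellar structure, with nuclear burning, radiative diffusion and convection, have exactly one solution of each mass in two classical settings. The first is an ideal gas with power-law opacity and energy generation, apart from one critical relation among the exponents. The second is a mixture of gas and radiation with constant opacity and steep energy generation. We then show that uniqueness fails for a homogeneous ideal gas with Kramers opacity when the energy generation is a suitable sum of two powers of the temperature. The proofs rest on comparison principles for a system of scale-invariant variables.
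\end{abstract}

\section{Introduction}

We study whether a star of uniform chemical composition is determined by its mass. In suitable units, a spherical star in mechanical and thermal equilibrium solves
\begin{equation}\label{SS}
\left\{
\begin{aligned}
&m'=r^2\rho,\qquad P'=-\frac{m\rho}{r^2},\qquad l'=r^2\rho\,\eps,\qquad \frac{T'}{T}=g\,\frac{P'}{P},\\
&g=\min\{X,g_a\},\qquad X=\frac{\kappa\, l\,P}{m\,T^4},
\end{aligned}
\right.
\end{equation}
see \cite{Chandra,Schw,KW}. Here $m(r)$ and $l(r)$ are the mass and the luminosity of the ball of radius $r$. The pressure $P$, the opacity $\kappa$, the energy generation rate $\eps$ and the adiabatic gradient $g_a$ are given functions of the density $\rho$ and the temperature $T$. The formula for $g$ is Schwarzschild's criterion: the star is \emph{radiative} where $X<g_a$ and \emph{convective} where $X>g_a$. The number and position of these zones are not prescribed. At the surface we use the classical radiative zero conditions.

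\begin{defn}\label{def}
A \emph{regular solution} is a $C^1$ solution of \eqref{SS} on an interval $[0,R)$ with $\rho,T>0$ and $m(0)=l(0)=0$. It is a \emph{stellar model} of mass $M\in(0,\infty)$ if $R<\infty$, if $X<g_a$ near $R$, and if $P\to0$, $T\to0$ and $m\to M$ as $r\to R$.
\end{defn}

Vogt \cite{Vogt} and Russell \cite{Russell} asserted in 1926--27 that mass and composition determine a star uniquely. The assertion became known as the Vogt--Russell theorem, although it rests on a count of equations and boundary conditions; see \cite{Gautschy} for its history. What is known can be divided into three cases.
\begin{itemize}
\item[(I)] Barotropic models. If $P=P(\rho)$, the first two equations decouple and there is a rigorous theory \cite{Chandra,LY,HU}. Eddington's standard model and the heat-conducting model of \cite{Liu}, in which $\eps$ is constant, also reduce to the Lane--Emden equation.
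\item[(II)] Power laws for $\kappa$ and $\eps$. Scaling turns \eqref{SS} into a nonlinear eigenvalue problem, which has been solved numerically since Cowling \cite{Cowling}. See \cite{Schw} for the ideal gas and \cite{SH,NR} for gas and radiation. The usual mass--luminosity relations presuppose that this problem has only one solution.
\item[(III)] General laws. K\"ahler \cite{Kahler} showed that a model is locally unique when the linearized problem is nondegenerate. Multiple solutions have been found numerically with more elaborate physics, such as electron degeneracy or tabulated opacities \cite{Pac,Stothers}.
\end{itemize}
We know of no proof of global uniqueness for a model with convection and a temperature-dependent energy source. We give one in the two standard settings of case (II), and we construct a counterexample close to them.

The first setting is the ideal gas:
\begin{equation}\tag{A}
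\begin{gathered}
P=\rho T,\qquad \kappa=\kappa_0\rho^aT^{-b},\qquad \eps=\eps_0\rho^\lambda T^\nu,\qquad g_a\ \text{constant},\\
a>-1,\qquad \frac15\le\frac{1+a}{4+a+b}<g_a\le\frac25,\qquad \lambda,\nu\ge0,\quad\lambda+\nu>0,
\end{gathered}
\end{equation}
with $\kappa_0,\eps_0>0$. For a monatomic gas $g_a=\frac25$, and (A) includes Kramers opacity ($a=1$, $b=\frac72$) and electron scattering ($a=b=0$). We write
$$
k=1+a,\qquad c=4+a+b,\qquad g_0=k/c,\qquad J=3a-b+3\lambda+\nu .
$$

\begin{thm}\label{thmA}
Assume {\rm(A)}.
\begin{enumerate}
\item[(i)] If $J\ne0$, there is exactly one stellar model of each mass $M>0$.
\item[(ii)] If $J=0$, all stellar models have the same mass, and there is exactly one of each radius.
\item[(iii)] All stellar models are rescalings of one profile. Along it $X$ decreases strictly from a central value $x_*$ to $g_0$. Hence the convective region is a central ball if $x_*>g_a$, and is empty otherwise.
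\item[(iv)] The number $x_*$ is continuous and nondecreasing in $\lambda$ and $\nu$, and $x_*\to\infty$ as $\nu\to\infty$. Moreover $x_*<g_a$ if $\frac35(\lambda(1-g_a)+\nu g_a)<c(g_a-g_0)$.
\end{enumerate}
\end{thm}

The last criterion is the one that Naur and Osterbrock \cite{NO} obtained from an expansion at the centre.

The second setting is the usual model of a massive star. With $y=T^3/(3\rho)$ the ratio of radiation pressure to gas pressure, it reads
\begin{equation}\tag{B}
\begin{gathered}
P=\rho T+\tfrac13T^4,\qquad \kappa=\kappa_0,\qquad \eps=\eps_0\rho^\lambda T^\nu,\qquad \lambda\ge1,\quad \nu\ge12,\\
g_a=\frac14+\frac{3}{4(5+40y+32y^2)}.
\end{gathered}
\end{equation}
This $g_a$ is the adiabatic gradient of a monatomic gas mixed with radiation, and the exponents cover the usual fits for the CNO cycle and for helium burning. Here $a=b=0$, so $g_0=\frac14$. Models of different masses are no longer related by scaling.

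\begin{thm}\label{thmB}
Assume {\rm(B)}. There is exactly one stellar model of each mass $M>0$. It consists of a convective core and a radiative envelope, and the central value of $y$ increases strictly with $M$.
\end{thm}

Finally, we add a second reaction to the proton--proton law $\eps=\rho T^4$:
\begin{equation}\tag{C}
P=\rho T,\qquad \kappa=\rho T^{-7/2},\qquad \eps=\rho\,(T^4+T^j),\qquad g_a=\tfrac25 .
\end{equation}

\begin{thm}\label{thmC}
There is an interval $I\subset(0,\infty)$ of positive length such that, for all sufficiently large $j$ and all $M\in I$, the setting {\rm(C)} has at least three stellar models of mass $M$.
\end{thm}

Each of the two reactions alone gives uniqueness by Theorem \ref{thmA}. Thus the general assertion fails without degeneracy, inhomogeneity or any irregularity of the opacity. Our threshold for $j$ is not explicit. We also do not treat photospheric boundary conditions or convective envelopes.

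Scale-invariant variables are classical in this subject, and ours are essentially those of \cite{Bondi}. Their use to prove that the radius is finite, followed by a scaling to adjust the mass, is known from the barotropic case \cite{Chandra,BP,CS}. The new point is that the system becomes order preserving, in the sense of Kamke and M\"uller \cite{Smith}, once the unknowns and the independent variable are suitably chosen and one of the two solutions is a stellar model.

Section \ref{sec2} introduces these variables and constructs stellar models by shooting. Sections \ref{sec3}, \ref{sec4} and \ref{sec5} contain the proofs of the three theorems. We write $f_1\asymp f_2$ when $f_1/f_2$ lies between two positive constants.

\section{The homology system}\label{sec2}

This section applies to all three settings. A subscript $c$ marks central values. We take $\sigma=\log(P_c/P)$ as independent variable, denote $d/d\sigma$ by a dot, and set
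\begin{gather*}
q=\frac{r^4P}{m^2},\qquad w=\frac{rP}{\rho m},\qquad u=3w-q,\qquad e=\frac{\eps m}{l},\qquad h=q(1-e),\\
\xi=g-g_0,\qquad v=1-\tfrac43u,\qquad D=v+\tfrac23q=1+2q-4w .
\end{gather*}
Then $\dot r/r=w$, $\dot m/m=q$ and $\dot l/l=qe$. With $N=1+\dot\rho/\rho$ and $\Lambda=-\dot\eps/\eps$, logarithmic differentiation gives
\begin{equation}\label{sys}
\begin{aligned}
\dot q&=-Dq,&\qquad \dot u&=q\big(1-N-\tfrac53u\big)-u\big(N-\tfrac13u\big),\\
\dot e&=e(h-\Lambda),&\dot X&=X(c\xi-h).
\end{aligned}
\end{equation}
It follows that $\dot w/w=\frac13u-\frac23q-N$ and
\begin{equation}\label{hdot}
\dot h=(q-h)(\Lambda-h)-Dh=(q-h)\big(\Lambda-\tfrac53h\big)-h\big(v+\tfrac23h\big).
\end{equation}
In (A) and (B) we have $\Lambda=\lambda(1-N)+\nu g$. In (A) and (C) we have $N=g$, while in (B)
\begin{equation}\label{ydot}
N=\tfrac14+(1+4y)\xi,\qquad \dot y=-4y(1+y)\xi .
\end{equation}
In every case $N\le\frac25$, so $\rho$, $T$ and $\eps$ decrease strictly. Since $3w/q=3m/(r^3\rho)$, a regular solution has $u>0$ and $0<e<1$ for $r>0$.

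\begin{lemma}\label{ivp}
For all $\rho_c,T_c>0$ there is a unique maximal regular solution. On compact $r$-intervals it depends continuously on $\rho_c$, $T_c$ and the exponents. As $\sigma\to0$,
\begin{equation}\label{centre}
\sigma q\to\tfrac32,\qquad u\to\tfrac35(1-N_c),\qquad h\to\tfrac35\Lambda_c>0 .
\end{equation}
\end{lemma}

\begin{proof}
For $Y=(\log P,\log T)$ the problem is equivalent to
\begin{equation}\label{inteq}
Y(r)=Y(0)-\int_0^r s\,F(s)\,(1,g(s))\,ds,\qquad F=\frac{m\rho}{r^3P},
\end{equation}
where $m/r^3=\int_0^1z^2\rho(rz)\,dz$ and $l/r^3=\int_0^1z^2(\rho\eps)(rz)\,dz$. Near the constant function $Y(0)$, both $F$ and $g$ are Lipschitz functions of $Y$ in the supremum norm. So \eqref{inteq} is a contraction on a short interval, and away from $r=0$ the system \eqref{SS} is locally Lipschitz.

Near the centre $\sigma\sim\rho_c^2r^2/(6P_c)$, which gives the first limit. Moreover $\rho/\rho_c=1-(1-N_c)\sigma+o(\sigma)$ and $\eps/\eps_c=1-\Lambda_c\sigma+o(\sigma)$. The averages $3m/r^3$ and $l/m$ have the same expansions with $\frac35\sigma$ in place of $\sigma$. This gives the other two limits.
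\end{proof}

\begin{lemma}\label{types}
A maximal regular solution is of exactly one of the following types:
\begin{itemize}
\item[(a)] $X<g_0$ at some point;
\item[(b)] $c\xi>q$ at some point;
\item[(c)] $0<c\xi\le q$ everywhere.
\end{itemize}
It is a stellar model if and only if it is of type {\rm(c)}. Solutions of types {\rm(b)} and {\rm(c)} exist for all $\sigma>0$ and satisfy $X>g_0$, $u<\frac{12}{25}$, $\dot w/w<-\frac1{25}$ and
\begin{equation}\label{qbound}
\tfrac{50}{27}\big(\exp(\tfrac{9}{25}\sigma)-1\big)\le\frac1q\le\tfrac23(\exp\sigma-1),\qquad m\asymp \frac{P_c^{3/2}}{\rho_c^{2}}\min\{1,\sigma\}^{3/2},
\end{equation}
with absolute constants.
\end{lemma}

\begin{proof}
Suppose that $X\le g_0$ at some $\sigma\ge0$. As $h>0$, $X$ decreases strictly from there on, at least exponentially. Hence $\log(T_c/T)=\int g\,d\sigma$ is bounded. The solution is of type (a) and is not a stellar model.

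Otherwise $\xi>0$ and $N>\frac15$ throughout. Then $u(0)<\frac{12}{25}$, and $\dot u<0$ whenever $u=\frac{12}{25}$. Thus $u<\frac{12}{25}$, which gives $\frac9{25}<v<1$ and the bound on $\dot w$. Integrating $\frac{d}{d\sigma}(1/q)=\frac23+v/q$ and then $\dot m/m=q$ yields \eqref{qbound}. Since $w$ and $q$ decay exponentially, the solution exists for all $\sigma$, and $P,T\to0$ at a finite radius with finite mass.

Here $q$ decreases and $g_a$ does not. So the inequality $c\xi>q$, once true, persists and forces $X\to\infty$. If it never holds, then $\xi\to0$ and the outer layers are radiative.
\end{proof}

Types (a) and (b) are open conditions on the central values and the exponents. By the uniform decay in \eqref{qbound}, the mass is continuous on the set of data of type (c).

\begin{cor}\label{shoot}
Fix $T_c$ in {\rm(A)} and {\rm(C)}, or $y_c$ in {\rm(B)}, and use $x=X_c\in(0,\infty)$ as the remaining central datum. The solution is of type {\rm(a)} for $x\le g_0$ and of type {\rm(b)} for large $x$, locally uniformly in the fixed datum. Hence it is a stellar model for some $x$.
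\end{cor}

\begin{proof}
In each case $x$ is a constant times a positive power of $\rho_c$. Solve \eqref{SS} with $g=g_a$ imposed everywhere. The estimates above apply, and a change of $x$ only rescales this solution. Along it $X\ge x\exp(-\int_0^\infty h\,d\sigma)$, and the integral is finite. For large $x$ we get $X\ge\frac25$, so this is the regular solution, and it is of type (b). The last assertion follows because $(0,\infty)$ is connected.
\end{proof}

Let $\Omega=\{q>0,\ 0<u<\frac{12}{25},\ 0<e<1,\ X>g_0\}$. We call a forward trajectory of \eqref{sys} \emph{admissible} if it stays in $\Omega$ and satisfies $c\xi\le q$. In $\Omega$ we define
$$
\phi=\frac{g}{g-g_0},\qquad A=\phi h,\qquad t=-\log q .
$$
Since $\dot t=D>0$, we may also use $t$ as independent variable. From \eqref{sys},
\begin{equation}\label{phidot}
\phi\,\frac{\dot X}{X}=cg-A,\qquad\text{and in radiative zones}\qquad \frac{\dot\phi}{\phi}=\frac{g_0}{g}(A-cg).
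\end{equation}

\begin{lemma}\label{surface}
Along an admissible trajectory, $q$, $u$, $e$ and $\xi$ tend to zero exponentially, $\xi/q\to g_0/(k+1)$, and $A\to k+1$.
\end{lemma}

\begin{proof}
The decay follows from $D>\frac9{25}$, $u<3w$, $\dot e/e\le q-\inf\Lambda$ and $c\xi\le q$. Eventually $g=X$, and then the bounded function $z=\xi/q$ solves $\dot z=(cX+D)z-X(1-e)$. The two coefficients tend to $k+1>0$ and $g_0$. A bounded solution must therefore tend to $g_0/(k+1)$. Finally $A=g(1-e)/z$.
\end{proof}

\noindent{\bf Remark.} Solutions of type (b) also reach $P=T=0$ at a finite radius, and they form an open set. The radiative condition in Definition \ref{def} therefore cannot be dropped.

\section{The ideal gas: Monotonicity, Comparison, and Uniqueness}\label{sec3}

In this section we assume (A), so that \eqref{sys} is autonomous and locally Lipschitz, with $\Lambda=\Lambda(g)=\lambda(1-g)+\nu g$. On $(g_0,g_a]$ we have $g\le2g_0$. Consequently
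\begin{equation}\label{mono}
\phi\ge2,\qquad \Lambda/g\ \text{is nonincreasing in }g,\qquad \phi,\ g\phi\ \text{and}\ \phi\Lambda\ \text{are decreasing in }g .
\end{equation}

\subsection{Monotone quantities along a stellar model}

\begin{lemma}\label{convex}
Along a stellar model, $D/q$ is strictly increasing.
\end{lemma}

\begin{proof}
Put $Z=q(\frac3{10}-u)$. Since $g>\frac15$, we have $\dot u<q(\frac45-\frac53u)$, and so
$$
q\,\frac{d}{d\sigma}\frac Dq=vD-\tfrac43\dot u>v^2-\tfrac43Z .
$$
This is positive if $Z\le0$. If $Z>0$ then $v>\frac35$, so it suffices to show $Z<\frac14$. Near the centre $Z<0$, because $u(0)\ge\frac9{25}$. At a point where $Z=\frac14$,
$$
\dot u\ge q\big(\tfrac35-\tfrac53u\big)-\tfrac25u>\tfrac53Z-\tfrac3{25}>0,
$$
and hence $\dot Z<0$. So this value is never reached.
\end{proof}

\begin{lemma}\label{Xdec}
Along a stellar model, $X$ is strictly decreasing.
\end{lemma}

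\begin{proof}
We write \eqref{hdot} as
$$
\dot h=h(q-h)H,\qquad H=\frac\Lambda h-1-\frac{D/q}{1-h/q}.
$$
Suppose that $(\sigma_1,\sigma_2)$ is a component of $\{\dot X>0\}$. Then $\sigma_2<\infty$, since $X>g_0=\lim X$. We claim that $H(\sigma_1)\le0$. If $\sigma_1=0$, then $H(0^+)=0$ by \eqref{centre}. If $\sigma_1>0$, then $c\xi-h$ vanishes at $\sigma_1$ and is positive to its right, while $\dot\xi(\sigma_1)=0$. Thus $\dot h(\sigma_1)\le0$, which proves the claim.

On $[\sigma_1,\sigma_2]$ the function $g$ is nondecreasing, so
$$
\frac hg(\sigma_2)=c\Big(1-\frac{g_0}{g(\sigma_2)}\Big)\ge c\Big(1-\frac{g_0}{g(\sigma_1)}\Big)\ge\frac hg(\sigma_1).
$$
Hence $h/g$ attains its maximum over this interval at some $\sigma_3>\sigma_1$. Compare the values at $\sigma_3$ with those at $\sigma_1$. Both $h$ and $h/q$ are at least as large, $\Lambda/h=(\Lambda/g)(g/h)$ is at most as large, and $D/q$ is strictly larger. Therefore $H(\sigma_3)<0$. But then $h/g$ is larger just to the left of $\sigma_3$, a contradiction.

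Thus $\dot X\le0$. If $X$ were constant on an interval, so would be $g$ and $h$. Then $H$ would both vanish and decrease strictly there, which is impossible.
\end{proof}

\begin{lemma}\label{edec}
Along a stellar model, $h<\Lambda$. In particular $\dot e<0$.
\end{lemma}

\begin{proof}
The inequality holds near the centre. Suppose it first fails at $\sigma_1$, where $\dot h/h=-D$ by \eqref{hdot}. The left derivative of $\log(h/\Lambda)$ is nonnegative there, so $g$ is not constant to the left of $\sigma_1$. By Lemma \ref{Xdec}, $X<g_a$ on $[\sigma_1,\infty)$. From \eqref{mono} and $\dot X\le0$ we get $\dot\Lambda/\Lambda\ge\dot X/X$, and hence $D\le h-c\xi$ at $\sigma_1$. At this point, therefore,
$$
A_1:=A(\sigma_1)\ge cg+2D,\qquad q>D>\tfrac9{25}+\tfrac23q .
$$
The second chain gives $D(\sigma_1)>1$, so $A_1>k+2$.

Wherever $D\ge1$ we have $q\ge2u$. There $\dot u\ge-\frac15q-\frac25u\ge-\frac25q$, and $\dot D=-\frac23qD-\frac43\dot u<0$. Thus $D\le D(\sigma_1)$, and so $cg+2D\le A_1$, on all of $[\sigma_1,\infty)$.

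On this half-line $\phi\Lambda\ge A_1$ by \eqref{mono}. At a point where $A<A_1$ we therefore have $h<\Lambda$. Using \eqref{hdot}, \eqref{phidot} and $A\ge cg$, we find there
$$
\dot A/A\ge-D+\tfrac12(A-cg)\ge\tfrac12(A-A_1).
$$
By Gronwall's inequality $A$ never drops below $A_1$. This contradicts $A\to k+1$.
\end{proof}

\subsection{Comparison of trajectories}

We compare two trajectories at equal values of $t$. They have the same $a$, $b$ and $g_a$, but may have different exponents $\lambda,\nu$. The relevant order is
\begin{equation}\label{cone}
X_1>X_2,\qquad u_1\le u_2,\qquad A_1<A_2 .
\end{equation}
Let $\Theta(X)$ be the primitive of $\phi(\min\{X,g_a\})/X$ that equals $\log(X-g_0)$ for $X\le g_a$. By Lemma \ref{surface}, any two admissible trajectories satisfy
\begin{equation}\label{gap}
\Theta(X_1)-\Theta(X_2)\to0\qquad\text{as }t\to\infty .
\end{equation}

\begin{lemma}\label{comp}
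Consider two trajectories that lie in $\Omega$ for $t_0\le t\le t_1$, with $\Lambda_1<\Lambda_2$ on $[g_0,g_a]$. Assume that $\dot X\le0$ and $\dot e\le0$ along one of them. If \eqref{cone} holds at $t_0$, then it holds on $[t_0,t_1]$, and $\Theta(X_1)-\Theta(X_2)$ is increasing there.
\end{lemma}

\begin{proof}
As long as $X_1>X_2$, we have $g_1\ge g_2$. The equation for $u$ has the form $du/dt=f(q,u,g)$ with $f$ smooth and decreasing in $g$. Hence $u_1\le u_2$ and $D_1\ge D_2$. It follows that
\begin{equation}\label{clock}
\beta_1<\beta_2\ \text{ and }\ \beta_2\ge0\qquad\Longrightarrow\qquad \beta_1/D_1<\beta_2/D_2 .
\end{equation}
While \eqref{cone} holds, we apply this with $\beta_i=A_i-cg_i$. One of these numbers is nonnegative by assumption, and therefore so is $\beta_2$. By \eqref{phidot}, $\Theta(X_1)-\Theta(X_2)$ increases. Thus \eqref{cone} can first fail only through $A_1=A_2$.

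At such a point, the left $\sigma$-derivative of $\log(A_i/q)=\log((1-e_i)\phi_i)$ equals
$$
e_i(G_i-q)+S_i,\qquad G_i=\frac{q\,(\phi\Lambda_i)(g_i)}{A_i},\qquad S_i=\chi_i\,g_0\Big(\frac{A_i}{g_i}-c\Big).
$$
Here $\chi_i\in\{0,1\}$, with $\chi_i=1$ if $X_i<g_a$ and $\chi_i=0$ if $X_i>g_a$. By \eqref{mono}, $e_1\le e_2$ and $G_1<G_2$. The inequality $\dot e_i\le0$ means $G_i\ge q$, so $G_2\ge q$. Hence
$$
e_1(G_1-q)<e_2(G_2-q),\qquad e_2(G_2-q)\ge0 .
$$
Next, $S_2\ge0$ because $A_2\ge cg_2$. If $\chi_1=0$, then $S_1=0\le S_2$. If $\chi_1=1$, then $X_2<X_1\le g_a$, so $\chi_2=1$ and again $S_1\le S_2$. By \eqref{clock}, $\log(A_2/A_1)$ has a positive left $t$-derivative. This is impossible at its first zero.
\end{proof}

\begin{cor}\label{nocone}
\begin{enumerate}
\item[(i)] The trajectory of a stellar model and another admissible trajectory with the same exponents cannot satisfy \eqref{cone} at any $t$, in either order.
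\item[(ii)] Two stellar models with $\Lambda_1\le\Lambda_2$ have central values $x_1\le x_2$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Suppose \eqref{cone} holds at $t_0$. Keep the stellar model. Restart the other trajectory from its state at $t_0$ with $\Lambda$ replaced by $\alpha\Lambda$, where $\alpha<1$ if its index is $1$ and $\alpha>1$ if its index is $2$. For $\alpha$ near $1$, Lemma \ref{comp} applies on any given interval $[t_0,t_1]$, by Lemmas \ref{Xdec} and \ref{edec}. Letting $\alpha\to1$, we see that $\Theta(X_1)-\Theta(X_2)$ never falls below its positive value at $t_0$. This contradicts \eqref{gap}.

(ii) Suppose $x_1>x_2$. Replace the second model by the regular solution with central value $x_2$ and rate $\alpha\Lambda_2$, where $\alpha>1$. By \eqref{centre} and \eqref{mono}, we have $X_1>X_2$ and $A_1<A_2$ near $t=-\infty$, and $\lim_{t\to-\infty}(u_1-u_2)\le0$. Since $\partial_uf\to-\frac52$ uniformly as $q\to\infty$, the difference $u_1-u_2$ decreases there whenever it is positive. So $u_1\le u_2$ near $t=-\infty$.

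Applying Lemma \ref{comp} and letting $\alpha\to1$, we get $\Theta(X_1)-\Theta(X_2)\ge\Theta(x_1)-\Theta(x_2)>0$ for all $t$. This again contradicts \eqref{gap}.
\end{proof}

\subsection{Scaling: Proof of Theorem \ref{thmA}}

Measure $\rho$, $T$ and $\eps$ in units of their central values, $r$ in units of $(T_c/\rho_c)^{1/2}$, $m$ in units of $(T_c^3/\rho_c)^{1/2}$, and $l$ accordingly. The only parameter left in \eqref{SS} is
$$
x=\kappa_0\eps_0\,(\rho_c/T_c^3)^{k+\lambda}\,T_c^{J}.
$$
By Corollaries \ref{shoot} and \ref{nocone}(ii), exactly one value $x_*$ gives a stellar model. Let $\mu_*$ be its rescaled mass. The stellar models of mass $M$ then correspond to the solutions $(\rho_c,T_c)$ of
$$
T_c^3/\rho_c=(M/\mu_*)^2,\qquad \kappa_0\eps_0T_c^J=x_*(M/\mu_*)^{2(k+\lambda)},
$$
and their radius is a constant times $M/T_c$. This proves (i) and (ii), and (iii) follows from Lemma \ref{Xdec}.

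The monotonicity in (iv) is Corollary \ref{nocone}(ii). All $x<x_*$ are of type (a) and all $x>x_*$ are of type (b), so $x_*$ is continuous by the openness of these types. Since $\eps\le\eps_c\exp(-\nu\sigma/5)$, \eqref{qbound} shows that $l/(m\eps_c)$, and with it $X/x_*$, tends to zero at $\sigma=1$ as $\nu\to\infty$. As $X>g_0$, we get $x_*\to\infty$. Finally, if $x_*\ge g_a$, then $\dot X(0)\le0$ and \eqref{centre} give $\frac35\Lambda(g_a)\ge c(g_a-g_0)$. \qed

\section{Gas and radiation: Structure and Uniqueness}\label{sec4}

We now assume (B). Put $n=N-\frac14=(1+4y)\xi$ and $K=P^3/\rho^4=3y(1+y)^3$. Then
\begin{equation}\label{Kdot}
\dot K/K=-4n,\qquad w^4=Kq/m^2 .
\end{equation}
Along a stellar model, $y$ decreases to a positive limit, $g_a$ increases, and
$$
0<\xi\le\tfrac3{20},\qquad \Lambda\ge\tfrac{18}5+12\xi,\qquad u<\tfrac9{20},\qquad v>\tfrac25 .
$$
The bound on $u$ follows from $N>\frac14$ as in Lemma \ref{types}.

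\subsection{The core and the envelope}

\begin{lemma}\label{structure}
Along a stellar model, $h>4\xi$. The model consists of a nonempty convective core and a radiative envelope. In the closed envelope, $n$ decreases strictly and $\Lambda>3h$.
\end{lemma}

\begin{proof}
{\it Step 1: $G=1/h-1/q$ is less than $0.47$.} At the centre $G=5/(3\Lambda_c)<0.47$. By \eqref{sys}, $\dot G/G=q(\frac53-\Lambda G)+v-\Lambda$, which is negative when $G=0.47$.

{\it Step 2: $\Delta=1/(4\xi)-1/q$ is greater than $0.47$.} We know that $\Delta\ge0$, and that $\dot\xi\ge g(4\xi-q)$ almost everywhere, in both kinds of zones. Hence
$$
\dot\Delta\le\frac{gq}{\xi}\Delta-\frac Dq\le\Delta\big(1+q(1+\Delta)\big)-\frac23-\frac{2}{5q}.
$$
If $\Delta\le0.47$, then $1/q\ge\frac53-0.47$, so $q<0.84$ and the right-hand side is less than $1.06-1.14$. Thus $\Delta$ would become negative, which is impossible.

The two steps give $h>4\xi$, that is, $\dot X<0$. Since $g_a$ increases, $\{X\le g_a\}$ is a half-line, on which $\xi$ and $n$ decrease strictly.

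{\it Step 3: $h<9\xi$ on this half-line.} At a point of it where $h=9\xi$, we have $\Lambda>\frac53h$. So $\dot h/h>-1-6\xi$ by \eqref{hdot}, whereas $\dot\xi/\xi=-5g=-\frac54-5\xi$. Hence $h/\xi$ increases there, and it can never pass from values $\ge9$ to values $<9$. But $h/\xi\to8$ by Lemma \ref{surface}. This proves the claim, and $3h<27\xi<\Lambda$ follows. At the centre $h=\frac35\Lambda>9\xi$, so the core is not empty.
\end{proof}

\begin{lemma}\label{core}
In the core, $n$ increases strictly, and $u<\frac35(1-N)$ and $h<\frac35\Lambda$ for $\sigma>0$.
\end{lemma}

\begin{proof}
Let $Q=5+40y+32y^2$, so that $Q^2\ge640\,y(1+y)$. By \eqref{ydot},
$$
0<\dot N=\frac{9y(1+y)(5+16y+32y^2)}{Q^3}\le\frac9{640}.
$$
Wherever $u\ge\frac35(1-N)$, we have $\dot u\le-u(N-\frac13u)\le-\frac9{250}$, so $u-\frac35(1-N)$ decreases strictly. This difference vanishes at the centre, hence it is negative afterwards.

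Wherever $h\ge\frac35\Lambda$, \eqref{hdot} gives $\dot h/h<-\frac25$, while $\dot\Lambda/\Lambda\ge-\frac53\dot N>-\frac25$. The same argument applies to $h/\Lambda-\frac35$.
\end{proof}

\subsection{Ordering of the masses: Proof of Theorem \ref{thmB}}

\begin{prop}\label{order}
Distinct stellar models have distinct values of $y_c$, and the one with the larger $y_c$ has the larger mass.
\end{prop}

\begin{proof}
Label the models so that either $y_{c,2}>y_{c,1}$, or $y_{c,2}=y_{c,1}$ and $x_2>x_1$. We shall compare them at equal $t$, at equal $y$ and at equal shifted $\sigma$. Recall that $q$, $w$ and $y$ decrease strictly along each model.

\smallskip
{\it Step 1: Comparison of the masses.} Let $y_{c,2}>y_{c,1}$. Since $w/q\to\frac13$ at the centre, \eqref{Kdot} gives $m_2>m_1$ near $t=-\infty$. As long as $y_2\ge y_1$ at equal $t$, we have $w_2/w_1\ge(m_1/m_2)^{1/2}$, and so
$$
\frac d{dt}\log\frac{m_2}{m_1}=\frac{4q(w_2-w_1)}{D_1D_2}\ge-\frac{2qw_1}{D_1D_2}\log\frac{m_2}{m_1}.
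$$
Thus $m_2>m_1$ persists. The coefficient is integrable at $t=+\infty$, so $M_2>M_1$ if $y_2>y_1$ for all $t$. It remains to exclude two cases:
\begin{itemize}
\item Case 1: $y_{c,2}>y_{c,1}$, and there is a first $t^*$ at which $y_2=y_1=:y^*$.
\item Case 2: $y_{c,2}=y_{c,1}$ and $x_2>x_1$.
\end{itemize}

{\it Step 2: Choice of a starting point.} Let $y_b$ be the value of $y$ at the boundary of the core of model $1$. We shall find $y^\circ\le y_b$ at which $\xi_2=\xi_1$ and $h_2\le h_1$.

In Case 1, Step 1 and \eqref{Kdot} give
\begin{equation}\label{diag}
q_2\le q_1,\qquad w_2<w_1\qquad\text{at equal }y\in[y^*,y_{c,1}),
\end{equation}
with $q_2<q_1$ for $y>y^*$. At $t^*$ we have $\xi_2/D_2\ge\xi_1/D_1$ and $D_2>D_1$. Hence $\xi_2>\xi_1$ there, and $y^*<y_b$. Since $\xi_2\le\xi_1$ at $y_b$, there is a smallest $y^\circ\in(y^*,y_b]$ at which $\xi_2=\xi_1$.

If $y^\circ<y_b$, both models are radiative there, and $\xi_2>\xi_1$ for slightly smaller $y$. The equation for $X$ then gives $h_2\le h_1$ at $y^\circ$.

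If $y^\circ=y_b$, both models are convective for $y>y_b$. After a shift of $\sigma$ they have the same functions $y$, $N$ and $\Lambda$. At $y=y_{c,1}$ we have $u_2<u_1$ and $h_2<h_1$, by \eqref{centre} and Lemma \ref{core}. At a first point with $u_2=u_1$ we would have $\dot u_2-\dot u_1=(q_2-q_1)(1-N-\frac53u)<0$, which is impossible. At a first point with $h_2=h_1$ we would have
$$
\dot h_2-\dot h_1=(q_2-q_1)\big(\Lambda-\tfrac53h\big)+\tfrac43h(u_2-u_1)<0,
$$
which is also impossible. So $h_2\le h_1$ at $y^\circ$.

In Case 2, the functions $q,u,e,y$ of the two models agree in the core of model $1$, and model $2$ stays convective somewhat longer. We take $y^\circ=y^*=y_b$ and let $t^*$ be the corresponding value of $t$.

\smallskip
{\it Step 3: The equation for $A$.} Shift $\sigma$ so that both models have $y=y^\circ$ at $\sigma=0$. Model $1$ is radiative for $\sigma>0$. By \eqref{hdot} and \eqref{phidot}, the one-sided derivatives of $A$ satisfy
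$$
\dot A/A\le\Phi:=(q-h)\Lambda/h-3q+4w+A-2 .
$$
Equality holds in the envelope. In the core the inequality is strict, because there $\dot\phi<0<A-h-1$.

Suppose that at some $\sigma\ge0$ we have $A_1=A_2$, $n_2\ge n_1$ and $\xi_2\ge\xi_1$. Both $\phi$ and $g\phi$ are decreasing in $g$, and $\Lambda/h=(\lambda(\frac34-n)\phi+\nu g\phi)/A$. Hence $h_2\ge h_1$ and $\Lambda_2/h_2\le\Lambda_1/h_1$, so that
\begin{equation}\label{Phi}
\Phi_2-\Phi_1\le(q_2-q_1)(\Lambda_1/h_1-3)+4(w_2-w_1),\qquad\text{where }\Lambda_1/h_1>3 .
\end{equation}
At $\sigma=0$ we have $A_2\le A_1$. It follows that $A_2<A_1$ for small $\sigma>0$: in Case 1 by \eqref{diag}, and in Case 2 because model $2$ is convective. Let $(0,\bar\sigma)$ be the maximal interval on which $A_2<A_1$.

\smallskip
{\it Step 4: $n_2>n_1$ and $y_2<y_1$ for finite $\sigma\in(0,\bar\sigma]$.} While model $2$ is convective, $n_2$ increases and $n_1$ decreases, and the claim follows from \eqref{Kdot}. In the envelope,
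$$
\dot n/n=1-A+4n\,\frac{1-4y^2}{(1+4y)^2},
$$
and the fraction is decreasing in $y$. Once both models are radiative, the pair $\big(\log(n_2/n_1),\log(K_1/K_2)\big)$ therefore solves a linear system with positive off-diagonal coefficients and source $(A_1-A_2,0)$. Its initial values are nonnegative, so both components are positive afterwards. In particular $\xi_2>\xi_1$.

\smallskip
{\it Step 5: $q_2<q_1$ and $w_2<w_1$ for the same $\sigma$.} If $y_1(\sigma)\ge y^*$, model $2$ has already passed the value $y_1(\sigma)$, and the claim follows from \eqref{diag}.

For $t\ge t^*$, let $\sigma_i(t)$ be the value of $\sigma$ at which model $i$ reaches $t$, and consider those $t$ with $\sigma_1(t)\le\bar\sigma$. At $t^*$ we have $\sigma_2\le\sigma_1$, $u_2\le u_1$ and $n_2\ge n_1$. Just beyond $t^*$ we have $n_2>n_1$ at equal $t$. As long as this holds, the equation for $u$ gives $u_2<u_1$ at equal $t$. Hence $w_2<w_1$, $D_2>D_1$ and $\sigma_2(t)<\sigma_1(t)$.

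The inequality $n_2>n_1$ cannot fail at a first $t$. Indeed, if model $2$ is convective there, then $n_2$ has increased since $t^*$ while $n_1$ has decreased. If it is not, then $n_2(\sigma_2(t))>n_2(\sigma_1(t))>n_1(\sigma_1(t))$ by Step 4. So at $\sigma=\sigma_1(t)$, model $2$ has passed a point with the same $q$ and a smaller $w$ than model $1$. This proves the claim.

\smallskip
{\it Step 6: Conclusion.} If $\bar\sigma<\infty$, then \eqref{Phi} shows that $\log(A_2/A_1)$ has a negative left derivative at $\bar\sigma$, which is impossible. So $\bar\sigma=\infty$, and for all $\sigma>0$
$$
\frac{\xi_2/q_2}{\xi_1/q_1}>\frac{1+4y_1}{1+4y_2}.
$$
The ratio $K_1/K_2$ increases from $1$ and the $y_i$ have positive limits. Hence the right-hand side has a limit greater than $1$. The left-hand side tends to $1$ by Lemma \ref{surface}, a contradiction.
\end{proof}

By Corollary \ref{shoot} and Proposition \ref{order}, each $y_c>0$ belongs to exactly one stellar model, and its mass $M(y_c)$ is strictly increasing. The openness of types (a) and (b) makes its central value $x$, and hence $M$, continuous in $y_c$. Finally $M\asymp K(y_c)^{1/2}$ by \eqref{qbound}. So $y_c\mapsto M$ is a bijection of $(0,\infty)$. Together with Lemma \ref{structure}, this proves Theorem \ref{thmB}. \qed

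\section{Two reactions: Multiplicity}\label{sec5}

We now assume (C). The rescaling of Section \ref{sec3} turns a stellar model into one with $P_c=T_c=1$ and
$$
\kappa=\omega\rho T^{-7/2},\qquad \eps=\rho(T^4+fT^j).
$$
In terms of the original central values, and with $\mu$ the rescaled mass,
\begin{equation}\label{redmass}
\omega=\rho_c^3T_c^{-5/2},\qquad f=T_c^{j-4},\qquad M=\mathcal M\,T_c^{13/12},\quad\text{where }\mathcal M=\mu\,\omega^{-1/6}.
\end{equation}

\subsection{Models with a point source}

For large $j$ the second reaction acts as a point source. Given $p\ge0$, a \emph{$p$-model} is a solution of \eqref{SS} with $P=\rho T$, $g_a=\frac25$, $\eps=\rho T^4$ and $\kappa=\omega\rho T^{-7/2}$ for some $\omega>0$, whose trajectory is admissible and which satisfies
$$
P,T\to1,\qquad m\to0,\qquad l\to p\qquad\text{as }r\to0 .
$$
The bounds \eqref{qbound} hold for $p$-models with the same proof, and we define $\mathcal M$ as in \eqref{redmass}. By Theorem \ref{thmA} there is exactly one $0$-model, and it has $\omega=x_*$. We denote its value of $\mathcal M$ by $M_*$. Since $\frac35\cdot\frac{11}5<\frac75$, part (iv) of that theorem gives $x_*<g_a$.

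\begin{lemma}\label{compact}
For rescaled stellar models of {\rm(C)}, the number $p_j=f\int\rho T^j\,dm$ satisfies $p_j\asymp fj^{-3/2}$. Consider a sequence with $j\to\infty$ and $p_j\to p$. If $p=\infty$, then $\mathcal M\to\infty$. If $p<\infty$, a subsequence converges to a $p$-model, together with $\omega$ and $\mathcal M$. Likewise, $p$-models satisfy $\omega\to x_*$ as $p\to0$.
\end{lemma}

\begin{proof}
By \eqref{qbound} we have $\mu\asymp1$, and $r\asymp\sigma^{1/2}$ and $dm\asymp\sigma^{1/2}d\sigma$ for $\sigma\le1$. Also $\exp(-\frac25\sigma)\le T\le\exp(-\frac15\sigma)$. This gives $p_j\asymp fj^{-3/2}$, and shows that the probability measures $p_j^{-1}f\rho T^jdm$ concentrate at $\sigma=0$.

At a fixed large $\sigma$, the inequality $c\xi\le q$ gives $g_0<X<g_a$. Hence $\omega\asymp(1+p_j)^{-1}$, which settles the case $p=\infty$.

If $p<\infty$, the Arzel\`a--Ascoli theorem gives a subsequence along which $\omega$ converges and $r,m,T,l$ converge locally uniformly in $\sigma>0$. The limit solves \eqref{SS} with the central conditions of a $p$-model. It satisfies $0\le c\xi\le q$, $0<u\le\frac{12}{25}$ and $0<e<1$. Neither $\xi=0$ nor $u=\frac{12}{25}$ can occur, since the derivative would be nonzero at an extremum. So the limit is admissible, and the masses converge by \eqref{qbound}. The last assertion follows in the same way from the uniqueness of the $0$-model.
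\end{proof}

A weak point source creates a convective core of radius of order $p^{1/3}$. The resulting drop in temperature is of order $p^{2/3}$, and it outweighs the extra luminosity.

\begin{lemma}\label{dip}
There is $p_0>0$ such that every $p$-model with $0<p\le p_0$ has $\mathcal M<M_*$.
\end{lemma}

\begin{proof}
{\it Step 1: The central region.} Let $X^0=\kappa(l-p)P/(mT^4)$. Fix a small $r_0$. For small $p$ we have $X^0\le\frac12(x_*+g_a)$ on $(0,r_0]$, and therefore
$$
g-X^0=\min\Big\{g_a-X^0,\ \frac{\kappa pP}{mT^4}\Big\}\asymp\min\{1,pr^{-3}\}.
$$
With $F\asymp1$ as in \eqref{inteq}, put $E(r)=\int_0^rsF(g-X^0)\,ds$ and $\delta=E(r_0)$. Then
$$
\delta\asymp p^{2/3},\qquad 0\le\delta-E(r)\le Cp/r,\qquad Y(r)=-(0,E(r))-\int_0^rsF\,(1,X^0)\,ds .
$$
Let $\tilde Y$ be the regular solution for the same $\kappa$ and $\eps$ with $\tilde Y(0)=(0,-\delta)$. It is radiative on $[0,r_0]$, so it solves the last equation with $\delta$ in place of $E(r)$. The difference $W=Y-\tilde Y$ satisfies
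$$
|W(r)|\le\frac{Cp}r+C\int_0^rs\Big(|W(s)|+\int_0^1z^2|W(sz)|\,dz\Big)ds,
$$
with $C$ independent of $p$ and $r_0$. Hence $\sup r|W|\le Cp+2Cr_0^2\sup r|W|$. For small $r_0$ this gives $|W|\le2Cp/r$. Thus $P,T,m,l$ of the two solutions differ by $O(p)$ on $[r_0/4,r_0]$.

Let $q_0$ be the value of $q$ at $r_0/2$ in the $0$-model. Since $dq/dr$ is bounded away from zero there, the values of $u,e,X,T$ of the two solutions at $q=q_0$ also differ by $O(p)$.

\smallskip
{\it Step 2: The central value $\tilde x$ of $X$ for $\tilde Y$ equals $x_*+O(p)$.} We know that $\tilde x\to x_*$ as $p\to0$. For $x$ near $x_*$, equation \eqref{inteq} with $g=X$ is also a contraction on bounded holomorphic functions of $(r^2,x)$ in a small polydisc. Consequently, along regular solutions, $X$, $u$, $A$ and $T/T_c$ are analytic functions of $(1/q,x)$ near $(0,x_*)$. At $1/q=0$,
$$
X=x,\qquad u=\tfrac35(1-x),\qquad A=\tfrac35(\phi\Lambda)(x).
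$$
If $r_0$ was chosen small enough, it follows that $\partial_xX>0$, $\partial_xu<0$ and $\partial_xA<0$ at $(1/q_0,x_*)$.

If $|\tilde x-x_*|$ exceeded a large multiple of $p$, then by Step 1 the $p$-model and the $0$-model would satisfy \eqref{cone} at $q_0$, in one order or the other. Corollary \ref{nocone}(i) excludes this. Hence at $q=q_0$ their states $(u,e,X)$ differ by $O(p)$, and the ratio of their temperatures is $\exp(-\delta+O(p))$.

\smallskip
{\it Step 3: The mass.} Let $\sigma_0$ be the point where $q=q_0$. The identities $eX=\omega\rho^3T^{-5/2}$ and $w^4/q=T^3/(\rho m^2)$ give
$$
\mathcal M=\Big[T^{13/12}\,q^{1/2}\,w^{-2}\,(eX)^{-1/6}\Big]_{\sigma=\sigma_0}\exp\int_{\sigma_0}^\infty q\,d\sigma .
$$
The point $(q,u,e,X)=(0,0,0,g_0)$ is a hyperbolic rest point of \eqref{sys}, with eigenvalues $-1$, $-g_0$, $-\Lambda(g_0)$ and $k$. By the stable manifold theorem \cite[Ch.~IX]{Hartman}, it has a neighbourhood with the following property. The distance between two forward orbits that stay in it is at most their initial distance times a fixed exponentially decaying function.

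The decay in Lemma \ref{surface} is uniform for admissible trajectories starting at $q=q_0$. So both trajectories remain in this neighbourhood after a fixed time, and up to that time Gronwall's inequality applies. Hence the two integrals of $q$ differ by $O(p)$. We conclude that
$$
\mathcal M=M_*\exp\big(-\tfrac{13}{12}\delta+O(p)\big)<M_*
$$
for small $p>0$, because $\delta\asymp p^{2/3}$.
\end{proof}

\subsection{Three models of equal mass: Proof of Theorem \ref{thmC}}

Define $\tau_3$ by $\tau_3^{\,j-4}=\eta j^{3/2}$, so that $\tau_3\to1$ as $j\to\infty$. If $\eta>0$ is small and fixed, the stellar models with $T_c=\tau_3$ have $p_j$ in a compact subset of $(0,p_0]$. By Lemmas \ref{compact} and \ref{dip}, the upper limit $M'$ of their masses as $j\to\infty$ is less than $M_*$.

Fix a compact interval $I\subset(M',M_*)$ of positive length. Choose $\tau_1<\tau_2<1$ with
$$
M_*\tau_1^{13/12}<\min I,\qquad M_*\tau_2^{13/12}>\max I,
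$$
and let $\tau_4=2$. We have $p_j\to0$ for $T_c=\tau_1,\tau_2$ and $p_j\to\infty$ for $T_c=\tau_4$. Take $j$ large, so that $\tau_1<\tau_2<\tau_3<\tau_4$. By Lemma \ref{compact} and \eqref{redmass}, all stellar models with $T_c\in\{\tau_1,\tau_3\}$ then have mass below $I$, and all those with $T_c\in\{\tau_2,\tau_4\}$ have mass above $I$.

Let $M\in I$ and $i\in\{1,2,3\}$. Consider the rectangle of central data $(T_c,x)\in[\tau_i,\tau_{i+1}]\times[g_0,\bar x]$. For large $\bar x$, Corollary \ref{shoot} shows that its lower side is of type (a) and its upper side is of type (b). These types form disjoint relatively open sets. So there is a continuous function $\Psi_1$ that is negative on the first, positive on the second, and zero exactly on the compact set $\Sigma$ of stellar models.

The mass minus $M$ is continuous on $\Sigma$, and has strict opposite signs on the parts of $\Sigma$ in the two vertical sides. By Tietze's theorem it extends first to these sides with the same signs, and then to a continuous function $\Psi_2$ on the rectangle. Thus $\Psi_1$ has opposite signs on the horizontal sides and $\Psi_2$ has opposite signs on the vertical sides. By the Poincar\'e--Miranda theorem \cite{Kulpa} they have a common zero. This is a stellar model of mass $M$ with $\tau_i<T_c<\tau_{i+1}$. The three values of $i$ give three distinct models. \qed

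\end{document}
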